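# Optimality of parallel Strassen from the triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballard, Demmel, Holtz, Lipshitz and Schwartz [1] proved that their algorithm CAPS asymptotically minimizes arithmetic and bandwidth among parallel Strassen-based algorithms, and minimizes latency up to a factor $\log P$. Their proof computes the costs of CAPS and imports two lower bounds proved by edge expansion. We prove the whole theorem, including the lower bounds, from scratch. Both lower bounds follow from one inequality, whose inductive step is the triangle inequality in $\mathbb R^7$.

## 1. The theorem

Put $\omega=\log_2 7$ and $\theta=2/\omega$, so that
$$7^\theta=4 .$$

**The machine.** There are $P$ processors, each with $M$ words of memory. A word holds one value. A processor operates only on values in its own memory, and exchanges values in messages of at most $M$ words. Initially the memories contain only entries of the $n\times n$ matrices $A$ and $B$. At the end, every entry of $C=AB$ is in some memory.

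The costs $F$, $W$ and $L$ count arithmetic operations, words transferred and messages along the critical path. Each is at least the corresponding count for any single processor.

**Strassen's recursion** [9]. A step forms seven linear combinations $A_i$ of the quadrants of $A$, and seven combinations $B_i$ of those of $B$. It computes $Q_i=A_iB_i$ recursively and sets
$$
\begin{aligned}
C_{11}&=Q_1+Q_4-Q_5+Q_7, & C_{12}&=Q_3+Q_5,\\
C_{21}&=Q_2+Q_4, & C_{22}&=Q_1-Q_2+Q_3+Q_6 .
\end{aligned}\tag{1}
$$
If the order is odd, the last row and column are set aside and their contributions are added classically. The recursion stops at a bounded order. Its depth $r$ therefore satisfies $2^r=\Theta(n)$, and it performs $\Theta(7^r)=\Theta(n^\omega)$ operations.

Call the top-left entry of each of the $7^r$ base-case results a *product*. When $n=2^r$, the products are exactly the results of the scalar multiplications.

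**The competitors.** As in the lower bounds used by [1], a *parallel Strassen-based algorithm* is any distribution and scheduling of this computation in which no value is computed twice. Sums may be bracketed arbitrarily, and Winograd's variant is allowed. (Hybrids with unboundedly many classical levels have different computation graphs, and [1, §4] compares them separately.)

An algorithm is *balanced* if each processor computes $O(7^r/P)$ products, and at most half of all products. The load-balance assumption of [1], $F=O(n^\omega/P)$, implies this once $P$ exceeds a constant. For bounded $P$, a condition like "at most half" is necessary, since one processor with enough memory could otherwise do everything without communicating.

Define
$$
W^*=\max\left\{\frac{n^\omega}{PM^{\omega/2-1}},\ \frac{n^2}{P^{2/\omega}}\right\},
\qquad
L^*=\max\left\{\frac{n^\omega}{PM^{\omega/2}},\ 1\right\}.
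$$

> **Theorem.**
>
> **(a)** Every parallel Strassen-based algorithm has $F=\Omega(n^\omega/P)$. If it is balanced, then $W=\Omega(W^*)$ and $L=\Omega(L^*)$. If $M\le 4^r/28$, then the latency bound and the first term of the bandwidth bound hold even without balance.
>
> **(b)** Let $P=7^k$ with $k\ge1$, and let $M\ge 9n^2/P$. Let $s$ be the least integer $s\ge k$ with $n/2^s\le\sqrt M/4$, and suppose $2^s7^{\lceil k/2\rceil}$ divides $n$. Then CAPS runs within memory $M$, with
> $$F=\Theta(n^\omega/P),\qquad W=\Theta(W^*),\qquad L=\Theta(L^*\log P).$$

Part (b) is Theorem 3.1 of [1], under that paper's standing assumptions. Part (a) supplies the lower bounds that it quotes as Theorems 2.1 and 2.2. Together they give its main result, Theorem 1.1: **CAPS is asymptotically optimal in arithmetic and bandwidth, and optimal in latency up to a factor $O(\log P)$.**

## 2. Previous proofs and what is new

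The costs of CAPS are obtained in [1] from six recurrences in two memory regimes. McColl and Tiskin [6] had earlier given a related algorithm in the BSP model.

The harder half of the theorem is the lower bound. I know three approaches to it.

- **Edge expansion** [2, 3]. One estimates the expansion of the decoding graph by comparing densities across levels and along the recursion tree. One then decomposes the graph into subgraphs whose size is tuned to $M$ or to $P$.
- **Path routing** (Scott, Holtz and Schwartz [4]). This is the shortest earlier proof I know. One decomposes the graph at a tuned scale, constructs paths between the inputs and outputs of each subgraph, bounds their congestion, and counts the paths that cross a boundary.
- **Dominator sets** (Bilardi and De Stefani [5]). This combines Grigoriev's information flow with disjoint-path arguments. It also allows recomputation, which neither [1] nor the present paper does.

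**What is new** is the lemma of Section 3 and its proof. The lemma is sharp and holds for sets of every size, which makes it provable by direct induction. It needs no expansion estimate, paths, flows or choice of scale. Summing it once gives both lower bounds. The only outside inequality used is the triangle inequality for $\ell^p$ norms.

The focus on the decoding graph and the connectivity of its basic pieces comes from [2]. Cutting an execution into segments is due to Hong and Kung [7], and in the parallel setting to Irony, Toledo and Tiskin [8]. Section 5 analyzes the algorithm of [1], condensing its recurrences into one count and also accounting for local workspace. My account of work other than [1] is from memory, without a literature search.

## 3. The inequality

Let $G_r$ be the graph of the additions that lead from the products to entries of $C$, with edges from operands to results. It has the following recursive structure.

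The graph $G_0$ is one vertex, which is both a product and an *output*. For $r\ge1$, the graph $G_r$ contains seven disjoint copies of $G_{r-1}$. Their outputs are the entries of $Q_1,\dots,Q_7$ at the same $4^{r-1}$ positions. For each position there is a *gadget* that evaluates (1). It consists of the seven entries at that position, the partial sums, and the four resulting entries of $C$. These *top gadgets* are disjoint, and their $4^r$ results are the outputs of $G_r$.

The gadgets of $G_r$ are its top gadgets together with those of the seven copies. They have two evident properties.

- **Each vertex is an operand in at most one gadget.**
- **Each gadget is connected** as an undirected graph. In (1), every $Q_i$ is used, and $C_{11}$ shares a term with each other quadrant. In Winograd's variant, every $Q_i$ is used and one of them feeds all four quadrants.

A set of vertices *splits* a gadget if it contains some but not all of the gadget's vertices.

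> **Lemma.** If a set $S$ of vertices of $G_r$ contains $x$ products and $c$ outputs, and splits $b$ gadgets, then
> $$x^\theta\le c+4b .$$

*Proof.* For $r=0$ we have $x=c\in\{0,1\}$. For $r\ge1$, let $x_i,c_i,b_i$ be the corresponding counts in the $i$th copy of $G_{r-1}$. Let $b_0$ count the split top gadgets, so that $b=b_0+b_1+\dots+b_7$.

The $c_i$ outputs of copy $i$ that belong to $S$ lie in distinct top gadgets. Each of these gadgets is split or has all four of its results in $S$. Hence $c_i\le b_0+c/4$, and induction gives
$$x_i^\theta\le (b_0+c/4)+4b_i .$$
Take the $\ell^{1/\theta}$ norm over $i=1,\dots,7$. The left side has norm $(\sum_i x_i)^\theta=x^\theta$. The all-ones vector has norm $7^\theta=4$, and each coordinate vector has norm $1$. The triangle inequality therefore gives
$$x^\theta\le 4(b_0+c/4)+4(b_1+\dots+b_7)=c+4b.\qquad\blacksquare$$

Equality holds when $S$ is the whole graph.

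## 4. The lower bounds: proof of (a)

Some processor computes at least $7^r/P$ products, so $F=\Omega(n^\omega/P)$.

Let $V$ be the number of words sent or received, summed over all processors. Cut each processor's execution after every $M$th word it transfers. There are at most $V/M$ cuts in total, and each resulting *segment* transfers at most $M$ words.

For a segment $\sigma$, let $x_\sigma,c_\sigma,b_\sigma$ be the counts of the lemma for the set of vertices computed in $\sigma$. These sets partition $G_r$, so
$$\sum_\sigma x_\sigma=7^r,\qquad \sum_\sigma c_\sigma=4^r .$$

An output computed in $\sigma$ must survive. It is therefore sent during $\sigma$ or is in memory when $\sigma$ ends. Thus $c_\sigma\le2M$.

A gadget split by $\sigma$ is connected, so it has an edge $u\to v$ with exactly one end computed in $\sigma$. The value $u$ is computed only once and is not initially in any memory. It must therefore enter or leave $\sigma$, either in a message or by being in memory at a cut bounding $\sigma$. Distinct gadgets give distinct values $u$. Each cut holds at most $M$ values and bounds two segments, so
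$$b_\sigma\le 3M,\qquad \sum_\sigma b_\sigma\le V+2M\cdot\frac VM=3V .$$

Let $X=\max_\sigma x_\sigma$. Apply the lemma to a segment attaining $X$, and also sum it over all segments:
$$
X^\theta\le14M,
\qquad\qquad
\frac{7^r}{X^{1-\theta}}\ \le\ \sum_\sigma x_\sigma^\theta\ \le\ 4^r+12V. \tag{2}
$$

Either hypothesis in (a) gives $X\le7^r/2$. Balance does so by definition, and $M\le4^r/28$ does so by the first inequality in (2). Hence
$$\frac{7^r}{X^{1-\theta}}\ge2^{1-\theta}\,4^r\ge\frac65\,4^r.$$
The term $4^r$ in (2) can thus be absorbed, leaving
$$\frac VP\ \ge\ \frac{7^r}{72\,P\,X^{1-\theta}}. \tag{3}$$

Some processor transfers at least $V/P>0$ words. Therefore $W\ge V/P$ and $L\ge\max\{V/(PM),1\}$.

Substituting $X\le(14M)^{\omega/2}$ in (3) gives
$$W=\Omega\!\left(\frac{n^\omega}{PM^{\omega/2-1}}\right),\qquad L=\Omega(L^*).$$
For a balanced algorithm we may also substitute $X=O(7^r/P)$, which gives
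$$W=\Omega\big((7^r/P)^\theta\big)=\Omega\!\left(\frac{n^2}{P^{2/\omega}}\right).\qquad\blacksquare$$

## 5. The costs of CAPS: proof of (b)

Put $m=n/2^s$ and $\ell=s-k$. By the choice of $s$, either $m=n/2^k\le\sqrt M/4$, or $m<n/2^k$ and $\sqrt M/8<m\le\sqrt M/4$. Since $2^k=P^{1/\omega}$, we have
$$
m=\Theta\big(\min\{\sqrt M,\ n/P^{1/\omega}\}\big),
\qquad
7^\ell=\frac{n^\omega}{Pm^\omega}. \tag{4}
$$

**The schedule.** CAPS runs the first $\ell$ levels of the recursion *depth-first*: all processors solve the seven subproblems one after another. It runs the next $k$ levels *breadth-first*: the seven subproblems are solved simultaneously, each by a seventh of the current processors. Each resulting $m\times m$ problem is solved on one processor by the sequential recursion.

**The layout.** Name the processors by strings $z=z_1\dots z_k\in\{1,\dots,7\}^k$. Cut every matrix at depths $0,\dots,s$ into $m\times m$ tiles. Label the positions of a tile by these strings, using each string equally often and the same labelling in every tile. This is possible because $P$ divides $m^2$. The block-cyclic layout of [1] is one such labelling.

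In a subproblem reached by breadth-first choices $i_1,\dots,i_j$, an entry labelled $z$ is stored on processor
$$i_1\dots i_j\,z_{j+1}\dots z_k. \tag{5}$$
During the depth-first levels, $j=0$.

At depths below $s$, quadrants consist of whole tiles. Entries that are added together therefore have the same label, so all additions are local. By (5), data moves only on entering or leaving a breadth-first level $j$, and only among groups of seven processors whose names differ in the $j$th letter alone.

**The costs.** All processors work in lockstep with equal loads. Up to a constant factor, the critical-path costs are thus those of one processor. In particular, the operations of the sequential recursion are divided evenly, so $F=\Theta(n^\omega/P)$.

After $j$ breadth-first steps, a matrix has order $2^{k-j}m$ and is spread over $7^{k-j}$ processors. Each holds $w_j=(4/7)^{k-j}m^2$ of its entries, and
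$$m^2\le w_1+\dots+w_k\le\tfrac73m^2. \tag{6}$$

Level $j$ needs three exchanges within each group of seven: two for the operands and one for the results. An exchange takes six rounds, one for each nontrivial cyclic shift of the $j$th letter. In a round, every processor sends one message of $w_j/7$ words and receives one.

By (6), a pass through all $k$ breadth-first levels costs $\Theta(m^2)$ words and $\Theta(k)$ messages. There are $7^\ell$ passes, so (4) gives
$$
W=\Theta\!\left(\frac{n^\omega}{Pm^{\omega-2}}\right)=\Theta(W^*),
\qquad
L=\Theta\!\left(\frac{n^\omega k}{Pm^{\omega}}\right)=\Theta(L^*\log P).
$$

**The memory.** At each depth, a processor keeps three arrays: its shares of the two operands and the result of its current subproblem. In a depth-first step, each $Q_i$ is added into $C$ on return, and its space is reused. In an exchange, incoming pieces replace outgoing pieces of the same size, using a one-message buffer. The space needed is at most:

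- $3(n^2/P)(1+\frac14+\frac1{16}+\cdots)=4n^2/P$ at depths $0,\dots,\ell$;
- $7m^2$ at the breadth-first levels, by (6);
- $3m^2(\frac14+\frac1{16}+\cdots)=m^2$ for the sequential recursion. This space is idle during exchanges and serves as the buffer.

The total is at most
$$\frac{4n^2}{P}+8m^2\le\frac49M+\frac12M<M.\qquad\blacksquare$$
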